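\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}

\newlist{LS}{enumerate}{1}
\setlist[LS]{label=(LS\arabic*)}

\title[Real affine varieties and growth rates]{Real affine varieties, Fundamental groups and the Growth rate of loop space homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean proved that the loop space homology of a closed manifold $Q$ grows polynomially when $T^*Q$ is symplectomorphic to a smooth affine variety. He asked whether it suffices for $Q$ to be the real locus of a smooth affine variety which deformation retracts onto it.

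We prove that, under this hypothesis, every linear quotient of $\pi_1(Q)$ is virtually abelian. In particular $Q$ is never a locally symmetric space of non-compact type. We answer the question positively for two classes of simply connected manifolds, and we show that polynomial growth fails if the real locus is allowed to be non-compact. The general simply connected case is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a closed connected manifold of dimension $n$. A {\it good complexification} of $Q$ is a smooth affine variety $U$ over $\R$ with $U(\R) = Q$ for which the inclusion $U(\R) \hookrightarrow U(\C)$ is a homotopy equivalence \cite{Kul78}, \cite{Tot03}. Spheres and compact Lie groups have good complexifications, and Totaro asked how their existence is related to non-negative sectional curvature (see \cite{Son26} for a recent discussion).

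Let $\Gamma(Q;\Q)$ be the polynomial growth rate of the homology of the based loop space of $Q$, filtered by length (Section \ref{section:growth}). It measures both the fundamental group and the higher homotopy groups. Using wrapped Floer cohomology, McLean \cite{McL18} showed that $\Gamma(Q;\Q) \leq n$ when $T^*Q$ is symplectomorphic to a smooth affine variety. He then asked, for simply connected $Q$, whether a good complexification already forces $\Gamma(Q;\Q) < \infty$. In this paper we study that question for all $Q$. We call a group {\it linear} if it embeds in some $GL_N(\C)$.

\begin{theorem} \label{theorem:show}
Suppose that $U$ is a good complexification of $Q$.
\begin{enumerate}
\item \label{item:abelian}
The image of every homomorphism $\pi_1(Q) \to GL_N(\C)$ is virtually abelian of rank at most $n$.
\item \label{item:splitting}
If $\pi_1(Q)$ is linear then the universal cover of $Q$ is diffeomorphic to $Q' \times \R^k$, where $Q'$ is closed and simply connected and has a good complexification. If $Q$ is also aspherical then it is finitely covered by a torus.
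\item \label{item:growth}
We have $\Gamma(Q;\Q) < \infty$ in each of the following cases:
\begin{enumerate}
\item $\pi_1(Q)$ is linear and infinite, and $Q$ is aspherical or $n \leq 4$;
\item $Q$ is a quasitoric manifold whose torus action extends to a real algebraic action on $U$;
\item $Q$ is simply connected, $U$ is the complement of a smooth ample divisor in a smooth real projective variety, and $n$ is odd, or $n \leq 6$, or $b_2(Q) \neq 0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (\ref{item:splitting}) is the topological conclusion of the Cheeger--Gromoll splitting theorem. It shows that no closed hyperbolic manifold, and more generally no closed locally symmetric space of non-compact type, has a good complexification. For linear fundamental groups it also reduces the finiteness of $\Gamma(Q;\Q)$ to the rational ellipticity of $Q'$.

Parts (\ref{item:abelian}), (\ref{item:splitting}) and (\ref{item:growth}a) come from our main theorem, which needs neither affineness nor a compact real locus.

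\begin{maintheorem} \label{theorem:main}
Let $U$ be a smooth geometrically connected quasi-projective variety over $\R$ and let $q \in U(\R)$. Suppose that complex conjugation acts as the identity on $\pi_1(U(\C),q)$, as it does when $\pi_1(U(\R),q) \to \pi_1(U(\C),q)$ is surjective. Then every homomorphism $\pi_1(U(\C),q) \to GL_N(\C)$ has virtually nilpotent image.
\end{maintheorem}

The proof is outlined in Section \ref{section:sketch}. Nothing similar is true for higher homotopy groups:

\begin{theorem} \label{theorem:example}
There is a smooth affine variety $A$ over $\R$, with non-compact real locus, such that $A(\R) \hookrightarrow A(\C)$ is a homotopy equivalence and both spaces are homotopy equivalent to $S^3 \vee S^3 \vee S^3 \vee S^4 \vee S^4$. In particular the Betti numbers of their loop spaces grow exponentially.
\end{theorem}

We do not answer McLean's question for a general closed simply connected manifold. Theorem \ref{theorem:example} shows that a positive answer would have to use the compactness of $Q$.

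Here is what was known before. Kulkarni \cite{Kul78} proved that a manifold with a good complexification has $\chi(Q) \geq 0$, and Totaro \cite{Tot03} proved that its odd Betti numbers vanish if $\chi(Q) > 0$. Playing complex conjugation against Hodge theory is their idea. The closest earlier result is the following theorem of Biswas, Mj and Parameswaran, who used it to obtain classification results in dimensions at most $5$.

\begin{theorem}[\cite{BMP15}] \label{theorem:bmp}
If $Q$ has a good complexification then some finite cover of $Q$ is a smooth fiber bundle over a torus whose fiber $F$ has a good complexification and has virtual first Betti number zero.
\end{theorem}

This leaves open the possibility that $\pi_1(F)$ is, for instance, a lattice in a simple Lie group of higher rank. Main Theorem \ref{theorem:main} shows that all linear quotients of $\pi_1(F)$ are finite.

Our proof rests on the existence theory for harmonic metrics \cite{JZ97}, \cite{Moc07} and on theorems of Esnault--Groechenig \cite{EG18} and Esnault--Kerz \cite{EK23}. Rotating a Higgs field is an idea of Hitchin and Simpson (see \cite{Sim92}). Proving finiteness by combining unitarity with integrality is a known strategy, used for example in \cite{BKT13} and \cite{LL24}. The argument for quasitoric manifolds is a relative of the Castelnuovo--de Franchis theorem and of the classification of quasi-K\"ahler right-angled Artin groups in \cite{DPS09}. Its conclusion parallels Wiemeler's theorem on non-negatively curved torus manifolds \cite{Wie15}.

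\section{Basic Definitions and Properties} \label{section:definitions}

\subsection{Real Varieties}

For a variety $U$ over $\R$ we write $\sigma$ for complex conjugation on $U(\C)$. Cohomology groups and local systems on $U$ are those of $U(\C)$. A {\bf good compactification} of a smooth quasi-projective variety $U$ is a smooth projective variety $X \supset U$ such that $D = X \setminus U$ is a simple normal crossing divisor over $\C$. If $U$ is real we choose $X$ to be real. We write $D_i$ for the irreducible components of $D$ over $\C$ and $\gamma_i$ for a small loop around $D_i$.

\begin{defn}
A pair $(U,q)$ is {\bf admissible} if it satisfies the hypotheses of Main Theorem \ref{theorem:main}. In that case we put $\pi := \pi_1(U(\C),q)$.
\end{defn}

\begin{lemma} \label{lemma:basic}
Let $(U,q)$ be admissible.
\begin{enumerate}
\item Every connected finite pointed cover $(U',q')$ of $(U(\C),q)$ has a real structure making it admissible.
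\item For every complex local system $V$ on $U$ there is a unique isomorphism $\iota : \sigma^*V \to V$ which is the identity at $q$. It is the identity along the component of $U(\R)$ containing $q$, and the automorphism of $H^1(U;V)$ induced by $(\sigma,\iota)$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\sigma_*$ preserves every subgroup of $\pi$, the map $\sigma$ has a unique lift fixing $q'$. The square of this lift is a deck transformation with a fixed point, so it is the identity. Finite covers and maps between them are algebraic by the Riemann existence theorem. Hence the lift is a real structure on the quasi-projective variety $U'$, and it acts trivially on $\pi_1(U',q') \subset \pi$.

(2) The local systems $\sigma^*V$ and $V$ have the same stalk and the same monodromy at $q$, which gives $\iota$. Over $U(\R)$ it is a flat automorphism of $V$, so it is the identity on the component of $q$. Finally $H^1(U;V) = H^1(\pi;V_q)$ naturally, and $(\sigma,\iota)$ acts trivially on both $\pi$ and $V_q$.
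\end{proof}

We will use two facts about a smooth complex variety $U$ with good compactification $X$. First, $H^0(X,\Omega^k(\log D))$ is isomorphic to the piece $F^kH^k(U;\C)$ of the Hodge filtration \cite{Del71}. Second, if $H^1(U;\Q) = 0$ then all units on $U$ are constant and $c_1 : \mathrm{Pic}(U) \to H^2(U;\Z)$ is injective. Indeed in this case $\mathrm{Pic}(X)$ injects into $H^2(X;\Z)$, and the classes $[D_i]$ are a basis of the kernel of $H^2(X;\Z) \to H^2(U;\Z)$.

\subsection{Properties of Local Systems} \label{section:properties}

Let $U$ be a smooth connected quasi-projective complex variety of dimension $n$ with good compactification $X$. Let $(V,\nabla)$ be a flat bundle on $U$ with a Hermitian metric $h$. There is a unique decomposition
\[ \nabla = \nabla_h + \Psi, \qquad \Psi = \theta + \theta^*, \]
in which $\nabla_h$ is a unitary connection, $\Psi$ is a $1$-form with self-adjoint values and $\theta$ has type $(1,0)$. The metric is {\bf pluriharmonic} if
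\[ \nabla_\lambda := \nabla_h + \lambda\theta + \overline{\lambda}\theta^* \]
is flat for all $\lambda \in \C$ with $|\lambda| = 1$. The {\bf Higgs field} $\theta$ is then holomorphic for the holomorphic structure $\nabla_h^{0,1}$. Moreover $h$ is pluriharmonic for each $\nabla_\lambda$, with Higgs field $\lambda\theta$.

The metric is {\bf tame} if the eigenvalues of $\theta$, which are multivalued holomorphic $1$-forms, have at most logarithmic poles along $D$. We call their residues along the $D_i$ the {\bf residues of $\theta$}. We say that $h$ is {\bf adapted} if it is pluriharmonic and tame and all residues of $\theta$ lie in $i\R$. (Such metrics are called tame pure imaginary in \cite{Moc07}.)

A local system or representation is {\bf quasi-unipotent} if the eigenvalues of every $\gamma_i$ are roots of unity. We write $IH^*(X;W)$ for the intersection cohomology of $X$ with coefficients in a local system $W$ on $U$. Everything we need about local systems is in the following list.

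\begin{LS}
\item \label{item:existence}
An irreducible flat bundle has an adapted metric, unique up to a positive constant. A flat bundle with an adapted metric is an orthogonal direct sum of irreducible flat subbundles (\cite{JZ97}, \cite[Part 5]{Moc07}).
\item \label{item:residues}
For an adapted metric, the residues of $\theta$ all vanish if and only if the eigenvalues of all the $\gamma_i$ have absolute value $1$. This is part of Simpson's table relating residues to local monodromy \cite{Sim90}.
\item \label{item:lefschetz}
Let $W$ be a unitary local system and let $\omega \in H^2(X;\Q)$ be an ample class. Then $IH^1(X;W) \to H^1(U;W)$ is injective, and the pairing
\[ IH^1(X;W) \times IH^1(X;W^*) \to \C, \qquad (a,b) \mapsto \int_X a \cup b \cup \omega^{n-1} \]
is perfect. The latter is Poincar\'e duality combined with the hard Lefschetz theorem (see \cite{Moc07}).
\item \label{item:integrality}
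Let $V$ be an irreducible quasi-unipotent local system of rank $N$ whose determinant has finite order. Suppose that $IH^1(X;\mathrm{End}^0 V) = 0$, where $\mathrm{End}^0$ denotes trace-free endomorphisms. Then the monodromy of $V$ is conjugate into $GL_N({\mathcal O}_L)$ for some number field $L$ \cite{EG18}.
\item \label{item:density}
Quasi-unipotent representations form a Zariski dense subset of the variety $\mathrm{Hom}(\pi_1(U),GL_N(\C))$ \cite{EK23}.
\item \label{item:jump}
The set $\Sigma(U)$ of characters $\chi : \pi_1(U) \to \C^*$ with $H^1(U;\chi) \neq 0$ is a finite union of translates of subtori by torsion characters \cite{BW15}. If it contains a subtorus of positive dimension then $U$ has a dominant morphism to a smooth curve of negative Euler characteristic \cite{Ara97}.
\end{LS}

\subsection{Growth Rate of Loop Space Homology} \label{section:growth}

Fix a Riemannian metric and a base point on $Q$. Let $g(\lambda)$ be the dimension of the subspace of $H_*(\Omega Q;\Q)$ coming from based loops of length at most $\lambda$. As in \cite{McL18} we put
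\[ \Gamma(Q;\Q) := \limsup_{\lambda \to \infty} \frac{\log g(\lambda)}{\log \lambda}. \]
A simply connected manifold is {\bf rationally elliptic} if its rational homology and its rational homotopy both have finite total dimension.

\begin{lemma} \label{lemma:growth}
If $\pi_1(Q)$ is virtually abelian and the universal cover $\widetilde{Q}$ is rationally elliptic then $\Gamma(Q;\Q) < \infty$.
\end{lemma}
\begin{proof}
There is a constant $C$ with the following two properties for $\lambda \geq 1$. A loop of length at most $\lambda$ has word length at most $C\lambda$. A compact family of such loops is homotopic to a family of broken geodesics with at most $C\lambda$ breaks, so it only carries homology in degrees at most $nC\lambda$. Hence $g(\lambda)$ is at most a polynomial in $\lambda$ times $\sum_{j \leq nC\lambda} b_j(\Omega\widetilde{Q})$. This sum grows polynomially, because $H_*(\Omega\widetilde{Q};\Q)$ is the enveloping algebra of a finite dimensional graded Lie algebra.
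\end{proof}

\subsection{Proof of Theorem \ref{theorem:show}}

Let $F \to Q_1 \to T^k$ be the fiber bundle from Theorem \ref{theorem:bmp}. We may take $F$ to be connected. We have an exact sequence
\[ 1 \to \pi_1(F) \to \pi_1(Q_1) \to \Z^k \to 1. \]
Let $\rho$ be a representation of $\pi_1(Q)$. By Main Theorem \ref{theorem:main}, the finitely generated group $\rho(\pi_1(F))$ is virtually nilpotent. None of its finite index subgroups surjects onto $\Z$, so it is finite. Therefore $\rho(\pi_1(Q_1))$ is an extension of a quotient of $\Z^k$ by a finite normal subgroup. Such a group is virtually abelian of rank at most $k \leq n$. This proves (\ref{item:abelian}).

If $\rho$ is faithful then $\pi_1(F)$ is finite. Let $Q'$ be the universal cover of $F$, so that $\widetilde{Q} \cong Q' \times \R^k$. The universal cover of a good complexification of $F$ is affine and is real by Lemma \ref{lemma:basic}. Its involution restricts to a deck transformation of $Q'$ with a fixed point, so its real locus is exactly $Q'$. It is therefore a good complexification of $Q'$. If $Q$ is aspherical then the closed manifold $Q'$ is contractible, so $F$ is a point. This proves (\ref{item:splitting}).

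By Lemma \ref{lemma:growth}, for (\ref{item:growth}) it suffices to show that $\widetilde{Q}$ is rationally elliptic. In case (a) we have $\dim Q' \leq 3$, so $Q'$ is a point or a homotopy sphere. Cases (b) and (c) are Propositions \ref{prop:toric} and \ref{prop:smoothdivisor} below. \qed

\section{Sketch of the Proof of Main Theorem \ref{theorem:main}} \label{section:sketch}

Suppose first that $U$ is projective. We claim that every irreducible local system then has finite monodromy.

{\it Step 1}: Complex conjugation preserves every local system, and hence its harmonic metric. This forces the Higgs field $\theta$ to be self-adjoint on vectors tangent to the real locus. But $i\theta$ is the Higgs field of another local system, so it is self-adjoint there as well. Hence $\theta = 0$ and the local system is unitary.

{\it Step 2}: Complex conjugation acts trivially on first cohomology with any coefficients, and it changes the sign of the hard Lefschetz pairing. So these cohomology groups vanish, and every irreducible local system is cohomologically rigid.

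{\it Step 3}: By rigidity the monodromy is defined over a ring of algebraic integers. By Step 1 it is bounded under every complex embedding, and so it is finite.

When $U$ is not projective, multiplication by $i$ changes the behavior of $\theta$ at infinity unless its residues vanish. The three steps then apply only to quasi-unipotent local systems, and they are carried out in Section \ref{section:localsystems}. In Section \ref{section:proofofmain} we reach all representations by combining density with Jordan's theorem. Before that, Section \ref{section:simplyconnected} deals with simply connected manifolds. It does not use the main theorem.

\section{Growth Rates of Simply Connected Real Loci} \label{section:simplyconnected}

\subsection{Quasitoric Manifolds}

A {\bf quasitoric manifold} is a closed manifold $Q$ of dimension $2m$ with a smooth action of $T = (S^1)^m$, locally modeled on the standard action on $\C^m$, whose orbit space is a simple polytope $\Delta$ \cite{DJ91}. Smooth projective toric varieties are examples.

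The $j$th facet of $\Delta$ gives a submanifold $Q_j$ of codimension $2$ which is a component of the fixed set of a circle $T_j \subset T$. Put $Q_J := \cap_{j \in J} Q_j$, with $Q_\emptyset = Q$, and let $K$ be the simplicial complex of those $J$ for which $Q_J \neq \emptyset$. For $J \in K$ the manifold $Q_J$ is connected and has no cohomology in odd degrees.

\begin{prop} \label{prop:toric}
Suppose that the action of $T$ extends to a real algebraic action on a good complexification $U$ of $Q$. Then $\Delta$ is combinatorially a product of simplices. Hence $Q$ is homeomorphic to the quotient of a product of odd dimensional spheres by a free torus action, and it is rationally elliptic.
\end{prop}

The idea is to show that $K$ records the algebraic independence of a collection of functions on $U$. Let $U_j$ be the component of $U(\C)^{T_j}$ containing $Q_j$ and put $U_J := \cap_{j \in J} U_j$.

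\begin{lemma} \label{lemma:faces}
If $J \notin K$ then $U_J$ is empty. If $J \in K$ then $U_J$ is smooth and connected, and $F^kH^k(U_J;\C) = 0$ for all $k > 0$.
\end{lemma}
\begin{proof}
Since $H^*(U(\C),Q;\Q) = 0$, the localization theorem shows that $Q^S \to U(\C)^S$ is a rational homology equivalence for every subtorus $S \subset T$. Thus each component of $U(\C)^S$ contains exactly one component of $Q^S$. In particular $U_j \cap Q = Q_j$. The set $U_J$ is a union of components of the fixed set of the torus generated by the $T_j$ with $j \in J$. So it is smooth and $Q_J \to U_J$ is a rational homology equivalence.

In the same way $U(\C)^T = Q^T$, because the points of $Q^T$ are isolated in $U(\C)^T$. As $U_J$ has no odd cohomology, $H^*_T(U_J;\Q)$ surjects onto $H^*(U_J;\Q)$ and injects into the equivariant cohomology of the finite set $U_J^T$. These are maps of mixed Hodge structures. Hence $H^{2p}(U_J)$ has type $(p,p)$, which proves the last statement.
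\end{proof}

Let $\lambda_j : \C^* \to T_\C$ be the complexification of $T_j$. Its weights on the normal bundle of $U_j$ are $1$ and $-1$. Define
\[ E_j^\pm := \{ x \in U(\C) : \lim_{t \to 0} \lambda_j(t^{\pm 1})x \in U_j \}. \]
These sets are closed because $U$ is affine. By the Bia\l ynicki-Birula theorem the limit maps make them affine line bundles over $U_j$, so they are smooth $T$-invariant divisors. Likewise, if $J \in K$ and $j \notin J$ then $E_j^\pm \cap U_J$ is an affine line bundle over $U_{J \cup \{j\}}$. It is a divisor in $U_J$ if $J \cup \{j\} \in K$ and it is empty otherwise.

\begin{lemma} \label{lemma:functions}
There are $T$-invariant regular functions $f_j$ on $U(\C)$ whose divisors are positive multiples of $E_j^+ + E_j^-$.
\end{lemma}
\begin{proof}
The equivariant line bundle $L = {\mathcal O}(E_j^+ + E_j^-)$ has weight zero at each fixed point of $T$. Indeed, at a fixed point in $U_j$ the normal lines of $E_j^+$ and $E_j^-$ have opposite weights, and the other fixed points do not lie on $E_j^\pm$. By the injectivity used in Lemma \ref{lemma:faces}, $c_1(L)$ vanishes rationally. Since $H^1(U;\Q) = 0$, a positive power of $L$ has a nowhere vanishing section, unique up to a constant. This section is an eigenvector for $T$, and evaluating at a fixed point shows that it is invariant. Dividing the canonical section by it gives $f_j$.
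\end{proof}

For a set of facets $I$ put $\omega_I := \bigwedge_{i \in I} df_i/f_i$.

\begin{lemma} \label{lemma:logforms}
If $J \in K$, $I \cap J = \emptyset$ and $I \cup J \notin K$ then $\omega_I|_{U_J} = 0$.
\end{lemma}
\begin{proof}
We use induction on $|I| \geq 1$. No $f_i$ with $i \in I$ vanishes identically on $U_J$. So $\omega_I|_{U_J}$ is defined, and it has at most logarithmic poles along the divisors $E = E_i^\pm \cap U_J$ with $i \in I$ and $J \cup \{i\} \in K$. If $|I| = 1$ there are no such divisors.

The functions $f_l$ are invariant, so their restrictions to $E$ are pulled back from $U_{J \cup \{i\}}$ by the limit map. The residue along $E$ is therefore a multiple of the pullback of $\omega_{I \setminus \{i\}}|_{U_{J \cup \{i\}}}$, which is zero by induction. Hence $\omega_I|_{U_J}$ is regular on $U_J$.

Being a product of logarithmic differentials, this form has at most logarithmic poles along the boundary of a good compactification of $U_J$. So it lies in $F^{|I|}H^{|I|}(U_J;\C)$, which is zero by Lemma \ref{lemma:faces}.
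\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:toric}]
Lemma \ref{lemma:logforms} with $J = \emptyset$ shows that $(f_i)_{i \in I}$ is algebraically dependent when $I \notin K$. Suppose that $I \in K$. Near a fixed point in $U_I$ there are local coordinates in which each $f_i$, $i \in I$, is a unit times a positive power of $x_iy_i$. Hence $\omega_I \neq 0$ and these functions are algebraically independent. So $K$ is the set of independent sets of a matroid $M$ of rank $m$.

Every edge of $\Delta$ has two vertices, so every independent set of size $m-1$ lies in exactly two bases. This says that all cocircuits of $M$ have two elements. The dual matroid is therefore a direct sum of parallel classes, and $M$ is a direct sum of circuits. In other words $K$ is a join of boundaries of simplices, so $\Delta$ is combinatorially a product of simplices. Finally, $Q$ is homeomorphic to a free torus quotient of the moment-angle manifold of $\Delta$ (\cite{DJ91}, \cite{BP15}), which is now a product of odd dimensional spheres.
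\end{proof}

\subsection{Smooth Divisors at Infinity}

\begin{prop} \label{prop:smoothdivisor}
Let $D$ be a smooth ample divisor in a smooth projective variety $X$, both defined over $\R$. Suppose that $U = X \setminus D$ is a good complexification of a simply connected manifold $Q$. If $n$ is odd, or $n \leq 6$, or $b_2(Q) \neq 0$, then the ring $H^*(Q;\Q)$ is generated by one element. In particular $Q$ is rationally elliptic.
\end{prop}
\begin{proof}
We may assume that $n \geq 3$. By the Gysin sequence and the weak and hard Lefschetz theorems,
\[ H^k(U;\Q) = H^k(X;\Q) \big/ \big([D] \cup H^{k-2}(X;\Q)\big) \qquad \text{for } k < n. \]
This Hodge structure is pure of weight $k$. The map $\sigma^*$ is the identity on it and also interchanges $H^{p,q}$ with $H^{q,p}$. Hence $b_k(Q) = 0$ for all odd $k < n$. If $n$ is odd then Poincar\'e duality shows that $Q$ is a rational homology sphere. The same holds if $n \leq 6$ and $b_2(Q) = 0$.

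It remains to treat the case where $n = 2m$ and $b_2(Q) \neq 0$. The class dual to $Q$ in $X$ restricts to $\pm\chi(Q) \neq 0$ on $Q$. So $H^*(X;\Q) \to H^*(U;\Q)$ is surjective in all degrees, and the line $H^n(U)$ has type $(m,m)$.

We have $\sigma^*c_1(U) = -c_1(U)$ and $H^2(U;\Z)$ is torsion free, so $c_1(U) = 0$. Hence there is a rational $n$-form $\Omega$ on $X$ whose divisor is $-aD$ for some $a \in \Z$. It is unique up to a constant, so we can take it to be real. Then it restricts to a volume form on $Q$, and so $[\Omega] \neq 0$ in $H^n(U;\C)$. An $n$-form with a pole of order at most $m$ along the smooth divisor $D$ has its class in $F^{m+1}H^n(U;\C)$ \cite{Del71}, which is zero. Therefore $a \geq m+1$.

So $X$ is a Fano manifold of dimension $2m$ and index at least $m+1$, with $b_2(X) \geq 2$. By Wi\'sniewski's theorem \cite{Wis90}, the only such manifold is $\P^m \times \P^m$. Hence $H^*(Q;\Q)$ is generated by $H^2(Q;\Q)$, which has dimension $1$.
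\end{proof}

\subsection{Proof of Theorem \ref{theorem:example}}

For $j = 1,2,3$ let $(u_j,v_j)$ be the standard coordinates on $\R^2$ rotated by $2\pi j/3$, and put
\[ f_j := R_j - u_j + v_j^2, \qquad C_j := \{f_j = 0\} \subset \C^2. \]
Each $C_j$ is isomorphic to $\C$. We take the real constants $R_j$ to be large and generic. The three regions $\{f_j \leq 0\} \subset \R^2$ then lie in disjoint narrow sectors, and the curves $C_j$ meet transversally with no triple point. None of their intersection points is real, so we can write the set of these points as $S \sqcup \overline{S}$.

Let $P$ be the smooth variety
\[ P := \{ (b,x,y) \in \C^2 \times \C^3 \times \C^3 : x_jy_j = f_j(b), \ j = 1,2,3 \} \]
with real structure $(b,x,y) \mapsto (\overline{b},\overline{y},\overline{x})$. For each $i \neq j$ and each $p \in S \cap C_i \cap C_j$, remove from $P$ the two conjugate subvarieties
\[ \{b = p, \ x_i = x_j = 0\} \quad \text{and} \quad \{b = \overline{p}, \ y_i = y_j = 0\}. \]
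The result is a smooth quasi-affine real variety $P^\circ$ with $P^\circ(\R) = P(\R)$. Let $Y$ be the complement of the coordinate axes in $\C^3$.

The torus $T = T_1 \times T_2 \times T_3$ acts on these spaces, the circle $T_j$ rotating $x_j$ and $y_j$ in opposite directions. The maps
\begin{equation} \label{eqn:maps}
Y \xleftarrow{\ x\ } P^\circ(\R) \hookrightarrow P^\circ(\C)
\end{equation}
are equivariant and preserve stabilizers, and every stabilizer is trivial or one of the $T_j$. We claim that $Z/T$ and the three sets $Z^{T_j}/T$ are acyclic for each space $Z$ in (\ref{eqn:maps}).

\begin{itemize}
\item $Y/T$ is a closed octant with its edges removed, and the sets $Y^{T_j}/T$ are its open faces.
\item $P^\circ(\R)/T$ is the contractible region $\{f_1,f_2,f_3 \geq 0\} \subset \R^2$, and the three subsets are its boundary parabolas.
\item The functions $b$ and $\mu_j = |x_j|^2 - |y_j|^2$ identify $P(\C)/T$ with $\C^2 \times \R^3$, and $P(\C)^{T_j}/T$ with $C_j \times \{\mu_j = 0\} \cong \R^4$. The removed subvarieties become the disjoint closed sets $\{p\} \times \{\mu_i,\mu_j \leq 0\}$ and $\{\overline{p}\} \times \{\mu_i,\mu_j \geq 0\}$. Each meets each copy of $\R^4$ in a closed half-plane or not at all. All of these sets have zero compactly supported cohomology, so their complements are acyclic by Poincar\'e duality.
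\end{itemize}

Consider the Leray spectral sequence of the map from the Borel construction of $Z$ to $Z/T$. Its coefficient sheaves are $\Z$ in degree zero, the sum of the constant sheaves on the sets $Z^{T_j}/T$ in each positive even degree, and zero otherwise. By the claim, the maps (\ref{eqn:maps}) are isomorphisms on integral equivariant cohomology. Hence they are isomorphisms on ordinary cohomology.

In each of the three spaces the fundamental group of $\{x_1x_2x_3 \neq 0\}$ is generated by orbits of the $T_j$, and it surjects onto the fundamental group of the whole space. Each $T_j$ has a fixed point, so all three spaces are simply connected. The maps (\ref{eqn:maps}) are therefore homotopy equivalences.

Now $Y$ is homotopy equivalent to the complement of three disjoint circles in $S^5$. Its reduced homology is $\Z^3$ in degree $3$ and $\Z^2$ in degree $4$, so it is homotopy equivalent to the stated wedge of spheres. By Jouanolou's lemma \cite{Jou73}, applied over $\R$, there is a real affine variety $A$ which is a torsor under a vector bundle on $P^\circ$. The projection $A \to P^\circ$ is a homotopy equivalence on real points and on complex points, so $A$ has the required properties. \qed

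\section{Bounds for the Monodromy of Local Systems} \label{section:localsystems}

Throughout this section $(U,q)$ is admissible and has dimension $n$. We let $X$ be a real good compactification and $Q_0$ the component of $U(\R)$ containing $q$. Our aim is to prove:

\begin{theorem} \label{theorem:finite}
Every irreducible quasi-unipotent local system on $U$ has finite monodromy.
\end{theorem}

We need three lemmas.

\begin{lemma} \label{lemma:selfadjoint}
Let $(V,\nabla)$ be a flat bundle on $U$ with an adapted metric $h$ and Higgs field $\theta$. Then $\theta(v)$ is self-adjoint for every vector $v$ tangent to $Q_0$.
\end{lemma}
\begin{proof}
By \ref{item:existence} we may assume that $V$ is irreducible. Because $\sigma$ is antiholomorphic, the metric $\sigma^*h$ on $\sigma^*V$ has Higgs field $\sigma^*(\theta^*)$. Its connection with parameter $\lambda$ is $\sigma^*\nabla_{\overline{\lambda}}$, which is flat. So $\sigma^*h$ is pluriharmonic. The eigenvalues of its Higgs field are the forms $\sigma^*\overline{\alpha}$, where $\alpha$ is an eigenvalue of $\theta$. They have logarithmic poles, and their residues are the complex conjugates of those of $\theta$. Hence $\sigma^*h$ is adapted.

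By the uniqueness in \ref{item:existence}, the isomorphism $\iota$ of Lemma \ref{lemma:basic} carries $\sigma^*h$ to a constant multiple of $h$. So it carries $\sigma^*\Psi$ to $\Psi$. Let $J$ be the complex structure of $U(\C)$. Along $Q_0$ the map $\iota$ is the identity and $d\sigma(Jv) = -Jv$. Therefore $\Psi(Jv) = -\Psi(Jv)$, and so
\[ 0 = \Psi(Jv) = i\theta(v) - i\theta(v)^*. \qedhere \]
\end{proof}

\begin{lemma} \label{lemma:unitary}
Let $V$ be an irreducible local system on $U$ for which the eigenvalues of all the $\gamma_i$ have absolute value $1$. Then $V$ is unitary.
\end{lemma}
\begin{proof}
Choose an adapted metric $h$ by \ref{item:existence}. By \ref{item:residues} the residues of $\theta$ vanish. Hence the residues of $i\theta$ vanish too, and $h$ is also adapted for the flat connection $\nabla_i$. We apply Lemma \ref{lemma:selfadjoint} to both $\nabla$ and $\nabla_i$. It tells us that $\theta(v)$ and $i\theta(v)$ are self-adjoint for the same metric, so $\theta(v) = 0$ for all $v$ tangent to $Q_0$.

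These vectors span the tangent spaces of $U(\C)$ along $Q_0$ over $\C$. So the holomorphic section $\theta$ vanishes on $Q_0$, which is a totally real submanifold of dimension $n$. By the identity theorem $\theta = 0$. Therefore $\nabla = \nabla_h$ is unitary.
\end{proof}

\begin{lemma} \label{lemma:rigid}
We have $IH^1(X;W) = 0$ for every unitary local system $W$ on $U$. In particular $H^1(X;\C) = 0$.
\end{lemma}
\begin{proof}
The homeomorphism $\sigma$ of $X$ preserves $D$. Together with the isomorphisms $\iota$ for $W$ and $W^*$, which respect the evaluation pairing, it acts on $IH^*(X;W)$ and $IH^*(X;W^*)$. By Lemma \ref{lemma:basic} and the injectivity in \ref{item:lefschetz}, it acts as the identity in degree $1$.

Let $\omega$ be the class of a real ample line bundle. Then $\sigma^*\omega = -\omega$, and $\sigma$ has degree $(-1)^n$. For $a \in IH^1(X;W)$ and $b \in IH^1(X;W^*)$ we get
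\[ (-1)^n \int_X a \cup b \cup \omega^{n-1} = \int_X \sigma^*(a \cup b \cup \omega^{n-1}) = (-1)^{n-1} \int_X a \cup b \cup \omega^{n-1}. \]
So the perfect pairing in \ref{item:lefschetz} is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:finite}]
Let $V$ be irreducible and quasi-unipotent of rank $N$, with monodromy $\rho$. A power of $\det\rho$ is trivial on every $\gamma_i$ and hence factors through $H_1(X;\Z)$. This group is finite by Lemma \ref{lemma:rigid}, so $\det\rho$ has finite order.

By Lemma \ref{lemma:unitary}, $V$ and hence $\mathrm{End}^0V$ are unitary. So $IH^1(X;\mathrm{End}^0V) = 0$ by Lemma \ref{lemma:rigid}. By \ref{item:integrality} we may assume that $\rho$ takes values in $GL_N({\mathcal O}_L)$ for a number field $L$.

For each embedding $\tau : L \to \C$ the representation $\tau \circ \rho$ is again irreducible and quasi-unipotent. By Lemma \ref{lemma:unitary} it has bounded image. Since ${\mathcal O}_L$ is a lattice in $L \otimes \R$, the group $\rho(\pi)$ is finite.
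\end{proof}

\section{Proof of the Main Theorem} \label{section:proofofmain}

Let $(U,q)$ be admissible. We first show that linear quotients of $\pi$ are virtually solvable, and then we rule out those which are not virtually nilpotent.

\begin{prop} \label{prop:solvable}
For each $N$ there is a subgroup $\pi_0 \subset \pi$ of finite index such that $\rho(\pi_0)$ is solvable for all $\rho : \pi \to GL_N(\C)$.
\end{prop}
\begin{proof}
By Jordan's theorem there is a number $J(N)$ such that every finite subgroup of $GL_N(\C)$ has an abelian subgroup of index at most $J(N)$. Let $\pi_0$ be the intersection of all subgroups of $\pi$ of index at most $J(N)$. It has finite index because $\pi$ is finitely generated.

Suppose that $\rho$ is quasi-unipotent. Its semisimplification has finite image by Theorem \ref{theorem:finite}, and so it is trivial on $[\pi_0,\pi_0]$. Hence
\[ (\rho(g) - 1)^N = 0 \qquad \text{for all } g \in [\pi_0,\pi_0]. \]
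These equations define a Zariski closed subset of $\mathrm{Hom}(\pi,GL_N(\C))$. By \ref{item:density} they hold for every $\rho$. A group of unipotent matrices is nilpotent by Kolchin's theorem, so $\rho(\pi_0)$ is solvable.
\end{proof}

\begin{prop} \label{prop:characters}
If a character $\chi : \pi \to \C^*$ has infinite order then $H^1(U;\chi) = 0$.
\end{prop}
\begin{proof}
Suppose not. By \ref{item:jump} the set $\Sigma(U)$ contains $\tau S$, where $\tau$ is a torsion character and $S$ is a subtorus of positive dimension. Let $U' \to U$ be the finite cover corresponding to $\ker\tau$. Pulling back to a finite cover is injective on cohomology and has finite kernel on characters. So $\Sigma(U')$ contains a subtorus of positive dimension, and by \ref{item:jump} the variety $U'$ dominates a smooth curve $C$ of negative Euler characteristic.

The curve $C$ has a finite \'etale cover $C''$ of positive genus. A component $U''$ of $U' \times_C C''$ is a finite cover of $U$ which dominates $C''$. Every good compactification of $U''$ therefore has a non-zero holomorphic $1$-form. But $U''$ is admissible by Lemma \ref{lemma:basic}, so this contradicts Lemma \ref{lemma:rigid}.
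\end{proof}

\begin{proof}[Proof of Main Theorem \ref{theorem:main}]
Let $\rho : \pi \to GL_N(\C)$ be a homomorphism and let $G$ be the Zariski closure of its image. By Lemma \ref{lemma:basic} we are free to replace $U$ by a finite cover. So by Proposition \ref{prop:solvable} we may assume that $G$ is connected and solvable. Then $G = G_u \rtimes S$, where $G_u$ is unipotent and $S$ is a torus.

Suppose that $S$ acts non-trivially on the vector group $G_u/[G_u,G_u]$. Projecting to a line on which $S$ has non-zero weight gives a surjection from $G$ onto the group $\C \rtimes \C^*$ of affine maps of $\C$. The resulting action of $\pi$ on $\C$ has Zariski dense image in this group. So its linear part $\chi$ has infinite order and it has no fixed point. The translation part is then a cocycle with non-zero class in $H^1(\pi;\chi) = H^1(U;\chi)$, which contradicts Proposition \ref{prop:characters}.

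Hence $S$ acts trivially on $G_u/[G_u,G_u]$. The $S$-invariant vectors therefore generate the Lie algebra of $G_u$, so $S$ acts trivially on $G_u$. Thus $G = G_u \times S$ is nilpotent.
\end{proof}

\end{document}
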